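# Causal Sufficient Dimension Reduction under Unmeasured Confounding: Sharp Identification and Root-$n$ Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal sufficient dimension reduction summarizes the effect of $p$ continuous exposures through $d$ linear indices. Its theory assumes that every confounder is measured. We show that, when the confounders are shared across exposures, the reduction can replace this assumption. We let the exposures follow an unknown exponential family model with $k$ latent factors. The outcome may depend on the factors and on $d$ unknown indices in an arbitrary, nonseparable way. We give a condition under which the causal central mean subspace and the whole exposure-response surface are identified without instruments, negative controls or sparsity. In the Gaussian copula factor model the condition is both necessary and sufficient. For non-normal marginals and generic loadings with $p\ge 2k+1$, it reads $p\ge k+2d$. In that model, with unknown marginals, we construct a root-$n$ consistent, asymptotically normal estimator of the subspace and a consistent estimator of its dimension. Neither requires an outcome regression. We also estimate the exposure-response surface of any bounded exposure subpopulation at the unconfounded $d$-dimensional rate, up to a factor $n^{o(1)}$.

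## 1 Introduction

Studies of environmental mixtures aim to learn the exposure-response surface (ERS) $\mu(x)=\mathbb E(Y^x)$, where $x\in\mathbb R^p$ lists the concentrations of several chemicals. Causal sufficient dimension reduction (CSDR) makes this task manageable by supposing that the effect passes through a few linear combinations $\beta^\top x$. Nabi et al. (2022) introduced the approach. Hsiao et al. (2026) formalized its target as the *causal central mean subspace* (CCMS) and gave a two-stage estimator, whose rate depends on a $p$-dimensional first-stage estimate of the ERS.

Both papers require conditional ignorability given measured covariates, which is often doubtful for mixtures. Chemicals are correlated because they have common sources, such as diet, occupation and housing. These sources are seldom recorded well, and they affect health through other routes too.

Wang and Blei (2019) proposed to turn this correlation into an advantage by adjusting for a substitute confounder computed from the exposures. D'Amour (2019) and Ogburn et al. (2019) showed that this does not identify causal effects in general. The substitute is a function of the exposures, so its effect cannot be separated from theirs. Later work has obtained identification through further restrictions:

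- Miao et al. (2023) allow a nonparametric outcome model under abstract equivalence and completeness conditions. They need either an auxiliary variable or that at least half of the confounded treatments be null.
- Tang et al. (2023) weaken the sparsity requirement for parametric effects with additive confounding.
- Kong et al. (2022) and Saha et al. (2026) use finite-dimensional outcome models.
- Ćevid et al. (2020) and Wang and Shah (2025) let $p$ grow.

Without such restrictions one is left with sensitivity analysis (Zheng et al., 2021). None of these results covers the typical hypothesis for a mixture, in which every chemical may be active, the doses add with unknown potencies, and the link is unknown.

In this paper we show that this hypothesis is itself enough. A causal effect of low dimension varies along a few *fixed* directions of the exposure space. Confounding by shared factors varies along directions that *change from point to point*, unless the exposures are normal on the scale of the index. This difference lets us separate the two. Identification by nonlinearity has a precedent in Escanciano et al. (2016), who identify a single index in $\mathbb E(Y\mid X)=F\{X^\top\beta,H(X)\}$ when $H$ is an estimable nonlinear function. Here the control function is multivariate and must be recovered from the exposure distribution alone. The index also has unknown dimension, and the target is a counterfactual surface.

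Our contributions are as follows.

(i) We identify the CCMS and the full ERS under nonseparable unmeasured confounding whenever an explicit integer $\kappa$, determined by the exposure distribution, exceeds $2d$ (Theorem 1).

(ii) We prove that $\kappa>2d$ is also necessary in the Gaussian copula factor model (Theorem 2).

(iii) We estimate the CCMS in that model at the root-$n$ rate, with a Gaussian limit and consistent selection of the dimension (Theorem 3).

(iv) We estimate subpopulation surfaces at nearly the rate available without confounding (Theorem 4).

Section 2 sets out the model and the identification results. Sections 3 and 4 treat estimation of the CCMS and of the ERS, and Section 5 discusses limitations. The proofs are collected in the appendix.

## 2 Causal sufficient dimension reduction with a latent confounder

### 2.1 Setup and assumptions

We observe $n$ independent copies of $(Y,X)$. The exposure $X$ takes values in a product $\mathcal X=\prod_{j=1}^p\mathcal X_j$ of open, possibly unbounded, intervals. The confounder $U\in\mathbb R^k$ is not observed. Write
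$$m(x)=\mathbb E(Y\mid X=x),\qquad \mu(x\mid x')=\mathbb E(Y^x\mid X=x').$$

**Assumption 1 (Ignorability given $U$).** There is a bounded measurable function $g(x,u)$, continuous in $x$, such that $\mathbb E(Y^x\mid X,U)=g(x,U)$ for all $x$, and $\mathbb E(Y\mid X,U)=g(X,U)$.

Call $v\in\mathbb R^p$ *inert* if $g(x+av,U)=g(x,U)$ almost surely whenever $x$ and $x+av$ lie in $\mathcal X$. The inert vectors form a subspace because $\mathcal X$ is open and convex. Let $\mathcal S$ be its orthogonal complement, $d_0=\dim\mathcal S$, and $\beta$ an orthonormal basis matrix of $\mathcal S$. We can then write $g(x,u)=g_\beta(\beta^\top x,u)$.

The CCMS is the smallest subspace through which $\mu$ depends on $x$, so it is contained in $\mathcal S$. It equals $\mathcal S$ under Assumption 4 of Hsiao et al. (2026), which says that potential outcomes depend only on the reduced exposure. We identify both subspaces and estimate $\mathcal S$. The interaction between $\beta^\top x$ and $u$ is unrestricted.

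**Assumption 2 (Shared factors).**

(a) Given $U=u$, the exposures have density
$$\pi(x\mid u)=\frac1{Z(u)}\prod_{j=1}^p\rho_j(x_j)\exp\{u^\top t_j(x_j)\},$$
where $\rho_j:\mathcal X_j\to(0,\infty)$ and $t_j:\mathcal X_j\to\mathbb R^k$ are continuously differentiable.

(b) Put
$$T(x)=\sum_j t_j(x_j),\qquad \nu(du)=\frac{\mathbb P(U\in du)}{Z(u)},\qquad K(t)=\log\int e^{u^\top t}\nu(du).$$
Then $T(\mathcal X)$ lies in the interior $\Theta$ of $\{K<\infty\}$, and $U$ is not concentrated on a hyperplane.

The functions $\rho_j$, $t_j$ and the law of $U$ are all unknown. Let $\rho=\prod_j\rho_j$. Let $J(x)$ be the $p\times k$ matrix whose $j$th row is the derivative $\dot t_j(x_j)^\top$.

**Assumption 3 (Row deletion).** For some $x^0\in\mathcal X$, deleting any one row of $J(x^0)$ leaves two disjoint nonsingular $k\times k$ submatrices.

This is the usual identifiability condition of factor analysis (Anderson and Rubin, 1956), imposed at one point. It requires $p\ge2k+1$.

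Assumption 2 covers latent class models with $k+1$ classes and arbitrary positive, smooth class densities. In that case $t_j$ is a vector of log likelihood ratios. Our main example is the following model (Murray et al., 2013).

**Definition 1 (Gaussian copula factor model).** Each $X_j$ has distribution function $F_j$ and a positive $C^2$ density $f_j$ on $\mathcal X_j$. With $\tau_j=\Phi^{-1}\circ F_j$ and $\tau(x)=(\tau_j(x_j))_{j\le p}$,
$$\tau(X)=\Lambda U+\varepsilon,\qquad U\sim N(0,I_k),\qquad \varepsilon\sim N(0,\Psi),\qquad U\perp\!\!\!\perp\varepsilon .$$
Here $\Lambda$ has rank $k$ and rows $\lambda_j^\top$, the matrix $\Psi=\operatorname{diag}(\psi_j)$ is positive definite, and $\Sigma=\Lambda\Lambda^\top+\Psi$ is a correlation matrix. Each $\tau_j$ is either affine, in which case $X_j$ is normal, or affine on no interval.

Log-normal, gamma and uniform marginals are all affine on no interval in this sense. Assumption 2 holds with
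$$t_j=\lambda_j\tau_j/\psi_j,\qquad \rho_j=\dot\tau_j\exp\{-\tau_j^2/(2\psi_j)\},\tag{1}$$
and Assumption 3 becomes row deletion for $\Lambda$. Moreover,
$$U\mid X\sim N\{\Gamma T(X),\Gamma\},\qquad \Gamma=(I_k+\Lambda^\top\Psi^{-1}\Lambda)^{-1}.\tag{2}$$

### 2.2 From measured confounders to a confounding score

Under Assumption 2, the density of $X$ is $f_X=\rho\,e^{K(T)}$. The law of $U$ given $X$ depends on $X$ only through $T(X)$, which is the sufficiency principle of Bartholomew (1984). We call $T$ the *confounding score*. Define
$$G(x,t)=e^{-K(t)}\int g(x,u)e^{u^\top t}\nu(du),\qquad t\in\Theta .$$
Then
$$m(x)=G\{x,T(x)\},\qquad \mu(x\mid x')=G\{x,T(x')\},\qquad \mu(x)=\mathbb E\,G\{x,T(X)\}.\tag{3}$$

The data reveal $G$ only on the graph of $T$, whereas the causal quantities need it off the graph. This is the obstacle that defeats the substitute confounder. Under CSDR, however, $G$ depends on $x$ only through $\beta^\top x$. We may therefore be able to move $T(x)$ while holding $\beta^\top x$ fixed. Since $\beta$ is unknown, we need this for all candidate subspaces at once. The next definition measures whether it is possible.

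**Definition 2 (Spread).** For an open box $I\subset\mathcal X$ and a nonzero subspace $W\subset\mathbb R^k$, let
$$\mathcal L_I(W)=\operatorname{span}\{J(x)w:x\in I,\ w\in W\}.$$
The *spread* of the confounding score is
$$\kappa=\min_{I,W}\{\dim\mathcal L_I(W)-\dim W+1\}.$$

When $W$ is spanned by one vector $w$, the number $\dim\mathcal L_I(W)$ is the structural dimension of the function $w^\top T$ on $I$. A large spread thus means that no part of the confounding score resembles a low-dimensional effect.

**Proposition 1 (Spread in the copula model).** In the model of Definition 1, let $\mathcal G$ index the normal exposures. Then
$$\kappa=\min_{w\ne0}\Big[\#\{j\notin\mathcal G:\lambda_j^\top w\ne0\}+\mathbf 1\{\lambda_j^\top w\ne0\text{ for some }j\in\mathcal G\}\Big].$$
If no exposure is normal and any $k$ rows of $\Lambda$ are linearly independent, then $\kappa=p-k+1$. If all exposures are normal, then $\kappa=1$.

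The proof is in Appendix B.1. In words, we count the exposures on which a combination of factors loads, and all the normal exposures together count as one.

### 2.3 Identification of the CCMS and the ERS

**Theorem 1 (Identification).** Consider a model satisfying Assumptions 1–3 with $d_0\le d$ and $\kappa>2d$. Consider any other model on $\mathcal X$ that satisfies Assumptions 1 and 2, has at most $k$ factors, and has structural dimension at most $d$. If the two models give the same law to $(Y,X)$, then they have the same $\mu(x\mid x')$ for all $x,x'\in\mathcal X$. They also have the same ERS, the same CCMS and the same $\mathcal S$.

The proof is in Appendix B.2. The theorem needs no differentiability of the dose-response. It also needs no overlap between the index and the confounding score.

**Theorem 2 (Necessity).** Fix a Gaussian copula factor model with $\kappa\le2d$. There are two responses with binary outcomes that satisfy Assumption 1, have structural dimension at most $d$, and give the same law to $(Y,X)$, but have different surfaces and different causal central mean subspaces.

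The proof is in Appendix B.3. Combining the two theorems with Proposition 1 gives the exact threshold.

**Corollary 1 (Threshold).** In a Gaussian copula factor model satisfying Assumption 3, all effects of structural dimension at most $d$ are identified if and only if $\kappa>2d$. For non-normal marginals and loadings in general position, this condition is
$$p\ge k+2d .$$

**Remark 1.** Miao et al. (2023) obtain the same count for effects carried by at most $d$ of the $p$ exposures. For non-normal exposures, Corollary 1 shows that $d$ unknown dense indices cost no more than $d$ unknown coordinates. Normal exposures, which underlie the linear counterexample of D'Amour (2019), have $\kappa=1$ and are the degenerate case.

**Remark 2.** With one factor and one index, three non-normal exposures with nonzero loadings suffice. This covers dose addition of log-normal concentrations. It also covers an index of the ranks $F_j(X_j)$, the continuous form of the weighted quantile sum (Carrico et al., 2015), because ranks are uniform.

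## 3 Estimation of the CCMS

### 3.1 A moment condition free of the confounder

For a matrix $A$, let $A^\wedge$ denote the exterior product of its columns, whose coordinates are the maximal minors of $A$. We take $A^\wedge=1$ if $A$ has no columns. An exterior product of vectors vanishes exactly when the vectors are linearly dependent.

Let $\gamma(x)=\nabla_xG(x,t)|_{t=T(x)}\in\mathcal S$ be the causal gradient. By (3), $\nabla m(x)-\gamma(x)$ lies in the column space of $J(x)$. Hence
$$\nabla m\wedge J^\wedge=\gamma\wedge J^\wedge ,$$
so the exterior product removes the confounding bias.

We remove the derivative of $m$ by integrating by parts against Fourier test functions, following Härdle and Stoker (1989) and Zhu and Zeng (2006). Fix a smooth window $\chi\ge0$ with compact support in $\mathcal X$, and put $\chi_\xi(x)=\chi(x)e^{\mathrm i\xi^\top x}$. Define
$$\Omega(\xi)=\mathbb E\big\{Y\,\nabla\chi_\xi(X)\wedge R(X)\big\},\qquad R=J^\wedge/\rho .\tag{4}$$
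This moment involves no outcome model, and its weight $R$ does not involve the law of $U$. We regard $\Omega$ as an element of the $L^2$ space $\mathcal H$ for the standard normal law of $\xi$, viewed as a real Hilbert space.

**Assumption 4 (Estimation).**

(a) The function $g(\cdot,u)$ is continuously differentiable, with gradient bounded on compact subsets of $\mathcal X$ uniformly in $u$. The function $\mathbb E(Y^2\mid X)$ is bounded.

(b) The vectors $\gamma(x)$ with $\chi(x)>0$ span $\mathcal S$.

When $\kappa>d_0$, part (b) holds for every sufficiently large window (Lemma S4). Below, $P_b$ is the orthogonal projection onto the column space of $b$.

**Proposition 2 (Stable recovery).** Suppose Assumptions 1, 2 and 4 hold, $d_0\ge1$ and $\kappa>2d_0$. There are constants $c,C>0$ with the following properties.

(a) $\Omega\wedge\beta^\wedge=0$, and $\|\Omega\wedge b^\wedge\|\ge c$ for every orthonormal $b$ with fewer than $d_0$ columns.

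(b) For any $\hat\Omega\in\mathcal H$, every minimizer $\hat b$ of $\|\hat\Omega\wedge b^\wedge\|$ over orthonormal $p\times d_0$ matrices satisfies
$$\|P_{\hat b}-P_\beta\|\le C\|\hat\Omega-\Omega\| .$$

The proof is in Appendix B.4.

### 3.2 A two-stage estimator

We now work in the Gaussian copula factor model with unknown $F_j$, $\Lambda$ and $\Psi$, and known $k$. Split the sample into three folds of equal size. The third fold is reserved for Section 4.

**First stage.** Using the first fold, compute:

- the empirical distribution functions $\hat F_j$, truncated to $[1/n,1-1/n]$;
- kernel density estimates $\hat f_j$, with a symmetric, compactly supported, Lipschitz probability kernel and bandwidth $n^{-1/3}$;
- the matrix $\hat\Sigma$ with entries $\sin(\pi\hat\theta_{ij}/2)$, where $\hat\theta_{ij}$ is Kendall's rank correlation.

Then set
$$\hat\psi_j=\hat\Sigma_{jj}-\frac{\sum_{A,A'}\det(\hat\Sigma_{AA'})\,\hat\Sigma_{jA'}\operatorname{adj}(\hat\Sigma_{AA'})\,\hat\Sigma_{Aj}}{\sum_{A,A'}\det(\hat\Sigma_{AA'})^2},\tag{5}$$
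where $A,A'$ range over disjoint $k$-element subsets of $\{1,\dots,p\}\setminus\{j\}$. Let $\hat\Lambda\hat\Lambda^\top$ be the part of $\hat\Sigma-\hat\Psi$ given by its $k$ largest eigenvalues.

Let $\phi$ be the standard normal density. Substituting these estimates in (1), with $\tau_j=\Phi^{-1}(F_j)$ and $\dot\tau_j=f_j/\phi(\tau_j)$, gives $\hat T$ and $\hat R$. They are well defined on the support of $\chi$ with probability tending to one, and may be set arbitrarily otherwise.

**Second stage.** Let $\hat\Omega(\xi)$ be the average of $Y_i\nabla\chi_\xi(X_i)\wedge\hat R(X_i)$ over the second fold, and put
$$\hat Q(b)=\|\hat\Omega\wedge b^\wedge\|^2 .$$
Let $\hat d$ be the smallest $r\ge0$ for which some orthonormal $p\times r$ matrix $b$ has $\hat Q(b)\le(\log n)/n$. Let $\hat\beta$ minimize $\hat Q$ in that dimension. In dimension one, this minimization is an eigenvector problem.

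**Theorem 3 (Root-$n$ estimation).** In the Gaussian copula factor model, suppose Assumptions 1, 3 and 4 hold, $d_0\ge1$ and $\kappa>2d_0$. Then $\mathbb P(\hat d=d_0)\to1$, and
$$\sqrt n\,(P_{\hat\beta}-P_\beta)$$
converges in distribution to a centered Gaussian matrix.

The proof is in Appendix B.5. The only functions that are smoothed are the $p$ marginal densities, and the rate does not deteriorate with $p$, $k$ or $d_0$. The subspace importance scores of Hsiao et al. (2026) are the diagonal entries of $P_\beta$, so their estimates are jointly asymptotically normal. The limit is degenerate for a score equal to zero or one.

**Remark 3.** Proposition 2 does not use normality of $U$. It gives the root-$n$ rate whenever $R$ can be estimated at that rate uniformly on the window. For example, $\log X$ may follow a linear factor model with normal errors and an arbitrary factor distribution with finite fourth moments. Under row deletion, $R$ is then a smooth function of the mean and covariance of $\log X$.

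## 4 Estimation of the ERS

Fix an exposure level $x_0$ at which $[\beta,J(x_0)]$ has full column rank. By Lemma S2, such points form a dense open set.

Given $\beta^\top X=\beta^\top x_0$, the confounding score need not cover its whole range, so ordinary adjustment for $T$ can fail. However, (2) makes $G(x_0,\cdot)$ an entire function, and entire functions can be extrapolated by polynomials at little cost (see Batenkov et al., 2019).

Let $s\ge1$ be the smoothness of the dose-response. Put $h=n^{-1/(2s+\hat d)}$, and let $N$ be the smallest positive integer with $N^{-N/2}\le h^s$. Thus $N\asymp\log n/\log\log n$. Let $\mathcal B\subset\mathcal X$ be a compact box with $x_0$ in its interior. Define $\omega(v)=(1-|v|)_+$ and $\hat V_i=\hat\beta^\top(X_i-x_0)/h$.

Using the third fold, let $\hat q$ minimize
$$\sum_i\mathbf 1\{X_i\in\mathcal B\}\,\omega(\hat V_i)\,\big[Y_i-q\{\hat V_i,\hat T(X_i)\}\big]^2$$
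over polynomials $q(v,t)$ of total degree less than $s$ in $v$ and at most $N$ in $t$. Set
$$\hat\mu(x_0\mid x')=\hat q\{0,\hat T(x')\}.$$
Let $\hat\mu(x_0)$ be the sample average of the values $\hat\mu(x_0\mid X_i)$, each truncated to $[-\log n,\log n]$.

**Theorem 4 (Rates for the ERS).** Assume the conditions of Theorem 3. Suppose $g_\beta(\cdot,u)$ has bounded Hölder norm of order $s$ near $\beta^\top x_0$, uniformly in $u$. For every compact $\mathcal K\subset\mathcal X$, there are $C,c>0$ such that, with probability tending to one,
$$\sup_{x'\in\mathcal K}|\hat\mu(x_0\mid x')-\mu(x_0\mid x')|\le n^{-\frac s{2s+d_0}+\frac C{\log\log n}}\tag{6}$$
and
$$|\hat\mu(x_0)-\mu(x_0)|\le n^{-c/\log\log n}.\tag{7}$$

The proof is in Appendix B.6.

Averaging (6) over the sample points in $\mathcal K$ gives the same rate for $\mathbb E(Y^{x_0}\mid X\in\mathcal K)$, for any compact $\mathcal K$ of positive probability. The exponent $s/(2s+d_0)$ is the optimal one when there is no confounding and $\beta$ is known (Stone, 1980). So on a subpopulation holding, say, 99% of the individuals, unmeasured confounding costs nothing in the exponent.

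The bound (7) for the whole population also requires extrapolation into the tails of $T$. It decays faster than every power of $\log n$, and we do not claim that it is optimal.

## 5 Discussion

Dimension reduction has been used to simplify a causal problem that was already identified. Our results show that it can also supply the identification, and they say exactly when it does so in the Gaussian copula factor model. Above the threshold, the causal subspace is estimable at the parametric rate.

The assumptions that replace ignorability are substantive. All confounding must pass through the shared factors. This excludes confounders of a single exposure and causal effects among the exposures. The scale on which the index is linear also matters. For log-normal chemicals, an index of concentrations can be identified. An index of log concentrations has $\kappa=1$ and in general cannot.

Identification is weak near the threshold. Suppose some component $w^\top T$ lies within $\epsilon$, in $L^2$, of a sum of two $d$-index functions. The end of Appendix B.3 shows that order $\epsilon^{-2}$ observations are then needed to distinguish the corresponding responses. Accordingly, our asymptotic results concern a fixed distribution, and their constants depend on it.

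We have not studied finite-sample performance. The semiparametric efficiency bound for $\mathcal S$ in this model and the optimal rate in (7) remain open.

---

# Appendix

## A Technical Lemmas

We use three standard properties of Laplace transforms.

- The set $\Theta$ is convex, and $\nabla^2K$ is positive definite on it.
- The function $G$ is jointly continuous and real-analytic in $t$. Under Assumption 4(a), the same holds for $\nabla_xG$.
- $G(x,\cdot)=G(x',\cdot)$ on a nonempty open set if and only if $g(x,U)=g(x',U)$ almost surely.

The first lemma applies the argument of Anderson and Rubin (1956) to the Hessian of $\log f_X$. Cross-derivatives of log densities are used in a similar way in nonlinear independent component analysis (Khemakhem et al., 2020).

**Lemma S1 (The score is identified).** Suppose one model satisfies Assumptions 2 and 3. Suppose a second, marked by tildes, satisfies Assumption 2 with $\tilde k\le k$ and has the same law of $X$. Then $\tilde k=k$, and $\tilde T=M^\top T+a$ for an invertible matrix $M$ and a vector $a$.

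*Proof.* The two densities are continuous, so they agree everywhere. Put $C=\nabla^2K\{T(x)\}$ and define $\tilde C$ likewise. For $i\ne j$,
$$\partial_i\partial_j\log f_X=\dot t_i^\top C\,\dot t_j .$$
Hence $JCJ^\top$ and $\tilde J\tilde C\tilde J^\top$ have the same off-diagonal entries at every $x$.

Take $x=x^0$ and fix $j$. Choose disjoint $k$-element sets $A,A'$ that avoid $j$ and for which $J_A$ and $J_{A'}$ are nonsingular. The common block $J_ACJ_{A'}^\top$ is nonsingular, so $\tilde k=k$.

In both matrices, the minor with rows $A\cup\{j\}$ and columns $A'\cup\{j\}$ vanishes. Its only entry from the main diagonal is the $(j,j)$ entry, whose cofactor is nonzero. So the diagonals agree as well. The two matrices are equal and have rank $k$. It follows that $\tilde J(x^0)=J(x^0)M$ with $M$ invertible.

Now change only the $j$th coordinate of $x^0$, to an arbitrary value. The rows of $J$ and $\tilde J$ other than the $j$th do not change. The $(A,A')$ block therefore gives $C=M\tilde CM^\top$ at the new point. The $(A,j)$ block gives $C\dot t_j=M\tilde C\dot{\tilde t}_j$. Together these yield $\dot{\tilde t}_j=M^\top\dot t_j$ on all of $\mathcal X_j$. Integrate and sum over $j$. ∎

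**Lemma S2 (Transversality).** Let $B$ be a $p\times r$ matrix of rank $r<\kappa$. Then $[B,J(x)]$ has rank $r+k$ on a dense open subset of $\mathcal X$.

*Proof.* The set is open by continuity. Suppose the rank is less than $r+k$ throughout a box $I=\prod_jI_j$. Let $b_j^\top$ be the $j$th row of $B$, and put
$$A_j=\{(b_j,\dot t_j(y)):y\in I_j\}\subset\mathbb R^{r+k}.$$

We use the theorem of Rado (1942) in the defect form of Perfect (1969). It states that the largest rank of a family $(v_1,\dots,v_p)$ with $v_j\in A_j$ equals
$$\min_{S\subset\{1,\dots,p\}}\Big\{\dim\operatorname{span}\bigcup_{j\in S}A_j+p-|S|\Big\}.$$
It applies to infinite sets $A_j$ after replacing each by a finite spanning subset.

Each row of $[B,J(x)]$ depends on its own coordinate of $x$, so every such family occurs for some $x\in I$. Hence there is a set $S$ for which the annihilator $\mathcal N$ of $\bigcup_{j\in S}A_j$ has dimension greater than $l=p-|S|$.

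Let $\mathcal E=\operatorname{span}\{e_j:j\notin S\}$, which has dimension $l$. Then
$$B\alpha+J(x)w\in\mathcal E\qquad\text{for all }(\alpha,w)\in\mathcal N\text{ and }x\in I.$$
Let $W$ be the projection of $\mathcal N$ on the $w$ coordinate, and let $\mathcal N_0=\{\alpha:(\alpha,0)\in\mathcal N\}$. Then
$$l<\dim\mathcal N=\dim W+\dim\mathcal N_0 .$$
Since $B\mathcal N_0\subset\mathcal E\cap\operatorname{col}B$, we have $\dim\mathcal N_0\le l$, and so $W\ne\{0\}$. Finally, $\mathcal L_I(W)\subset\operatorname{col}B+\mathcal E$, which gives
$$\dim\mathcal L_I(W)\le r+l-\dim\mathcal N_0\le r+\dim W-1 .$$
Thus $\kappa\le r$, a contradiction. ∎

**Lemma S3 (Continuation off the graph).** Let $\Theta_0\supset T(\mathcal X)$ be open and connected. Let $\Delta(x,t)$ be continuous on $\mathcal X\times\Theta_0$ and real-analytic in $t$. Suppose it depends on $x$ only through $B^\top x$, where $B$ has full column rank $r<\kappa$. If $\Delta\{x,T(x)\}=0$ for all $x$, then $\Delta\equiv0$.

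*Proof.* Take $x^*$ in the dense set of Lemma S2. The map $x\mapsto(B^\top x,T(x))$ is a submersion at $x^*$. So for every $t$ near $T(x^*)$, there is an $x\in\mathcal X$ with $B^\top x=B^\top x^*$ and $T(x)=t$. Then
$$\Delta(x^*,t)=\Delta\{x,T(x)\}=0 .$$
Analyticity extends this to all $t\in\Theta_0$, and continuity extends it to all $x^*$. ∎

**Lemma S4 (The moment).** Under Assumptions 1, 2 and 4(a),
$$\Omega(\xi)=-\int e^{\mathrm i\xi^\top x}\,\chi(x)\,e^{K\{T(x)\}}\,\gamma(x)\wedge J^\wedge(x)\,dx .\tag{8}$$
If $\kappa>d_0$, then the vectors $\gamma(x)$, $x\in\mathcal X$, span $\mathcal S$.

*Proof.* Since $f_X=\rho e^{K(T)}$, we have
$$\Omega(\xi)=\int m\,e^{K(T)}\,\nabla\chi_\xi\wedge J^\wedge\,dx .$$
For a set $A$ of size $k+1$, the $A$ coordinate of $\nabla\chi_\xi\wedge J^\wedge$ is
$$\sum_{j\in A}\pm\,\partial_j\chi_\xi\,\det J_{A\setminus\{j\}} .$$
The determinant in the $j$th term does not depend on $x_j$. Integration by parts therefore gives
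$$\Omega(\xi)=-\int\chi_\xi\,\nabla(me^{K(T)})\wedge J^\wedge\,dx .$$
By (3), $\nabla(me^{K(T)})$ equals $e^{K(T)}\gamma$ plus a vector in $\operatorname{col}J$. This proves (8).

Suppose $v$ is orthogonal to every $\gamma(x)$. Lemma S3, applied with $B=\beta$ and $\Delta=v^\top\nabla_xG$, shows that $G(\cdot,t)$ is constant along $v$ for every $t$. Thus $v$ is inert, that is, $v\perp\mathcal S$. ∎

**Lemma S5 (First stage).** In the Gaussian copula factor model under Assumptions 1, 3 and 4(a), the factors in $\hat\Lambda$ can be rotated so that:

(a) $\hat\Lambda-\Lambda$ and $\hat\Psi-\Psi$ are $O_p(n^{-1/2})$, and so is $\hat T-T$, uniformly on compact subsets of $\mathcal X$;

(b) $\sqrt n(\hat\Omega-\Omega)$ converges in distribution to a centered Gaussian element of $\mathcal H$.

*Proof.* For a Gaussian copula, $\Sigma_{ij}=\sin(\pi\theta_{ij}/2)$, where $\theta_{ij}$ is the population Kendall correlation. Hoeffding's (1948) projection and the delta method show that $\hat\Sigma$ is asymptotically linear.

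For disjoint $A,A'$ avoiding $j$, we have $\Sigma_{AA'}=\Lambda_A\Lambda_{A'}^\top$. When this matrix is nonsingular,
$$\Sigma_{jA'}\Sigma_{AA'}^{-1}\Sigma_{Aj}=|\lambda_j|^2 .$$
By Assumption 3, at least one such pair exists. So (5) is a smooth function of $\hat\Sigma$ near $\Sigma$, and it returns $\psi_j$ at $\Sigma$.

The matrix $\Sigma-\Psi$ has a spectral gap after its $k$th eigenvalue. Hence $\hat D=\hat\Lambda\hat\Lambda^\top$ is also a smooth function of $\hat\Sigma$ near $\Sigma$. Choose the rotation
$$\hat\Lambda=\hat D\Lambda(\Lambda^\top\hat D\Lambda)^{-1/2},$$
which is smooth and equals $\Lambda$ at $\Sigma$. Since $\|\hat F_j-F_j\|_\infty=O_p(n^{-1/2})$, part (a) follows.

For (b), note that $\hat R(x)$ is a fixed smooth function of $\hat\Sigma$ and of the numbers $\hat F_j(x_j)$ and $\hat f_j(x_j)$. This holds in a neighborhood of their true values, uniformly over the compact support of $\chi$. On compact sets, the uniform error of $\hat f_j$ is $O_p(n^{-1/3}\sqrt{\log n})$ (Giné and Guillou, 2002).

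Let $\mathbb P_1$ and $\mathbb P_2$ be the empirical measures of the first two folds. Then
$$\begin{aligned}\hat\Omega-\Omega={}&(\mathbb P_2-\mathbb P)\{Y\nabla\chi_\xi\wedge R\}+(\mathbb P_2-\mathbb P)\{Y\nabla\chi_\xi\wedge(\hat R-R)\}\\&+\int mf_X\,\nabla\chi_\xi\wedge(\hat R-R)\,dx .\end{aligned}$$
The map $x\mapsto\nabla\chi_\xi(x)$ is bounded and continuous with values in $\mathcal H$. Conditionally on the first fold, the middle term has mean square $O(n^{-1}\sup|\hat R-R|^2)$. It is therefore $o_p(n^{-1/2})$.

By Taylor's theorem, the last term equals
$$\sum_j\int a_j(\hat f_j-f_j)+\sum_j\int b_j(\hat F_j-F_j)+L(\hat\Sigma-\Sigma)+O_p(n^{-2/3}\log n).$$
Here $L$ is a fixed linear map, and $a_j,b_j$ are continuous, compactly supported, $\mathcal H$-valued functions on $\mathcal X_j$.

Let $a_{j,n}$ be the convolution of $a_j$ with the scaled kernel. Because $f_j\in C^2$,
$$\int a_j(\hat f_j-f_j)=(\mathbb P_1-\mathbb P)a_{j,n}(X_j)+O(n^{-2/3}).$$
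Since $a_{j,n}\to a_j$ uniformly, this equals $(\mathbb P_1-\mathbb P)a_j(X_j)+o_p(n^{-1/2})$. With probability tending to one, the truncation of $\hat F_j$ is inactive on the support of $b_j$. On that event, $\int b_j(\hat F_j-F_j)$ is a centered empirical mean.

Thus $\hat\Omega-\Omega$ is a sum of two independent centered means of square-integrable $\mathcal H$-valued variables, plus $o_p(n^{-1/2})$. The central limit theorem in Hilbert space gives (b). ∎

## B Proofs of Main Results

### B.1 Proof of Proposition 1

By (1), the $j$th coordinate of $J(x)w$ is $\dot\tau_j(x_j)\lambda_j^\top w/\psi_j$. For $j\notin\mathcal G$, the function $\dot\tau_j$ is nonconstant on every interval. Varying $x_j$ alone then shows that $e_j\in\mathcal L_I(W)$ whenever $\lambda_j\not\perp W$. The coordinates in $\mathcal G$ do not depend on $x$. Therefore, for every $I$,
$$\dim\mathcal L_I(W)=\#\{j\notin\mathcal G:\lambda_j\not\perp W\}+\dim(\Lambda_{\mathcal G}W).$$

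If $\dim W\ge2$, choose $j$ with $\lambda_j\not\perp W$ and replace $W$ by $W\cap\lambda_j^\perp$. This lowers $\dim W$ by one and lowers the right side by at least one. So the minimum in Definition 2 is attained on a line, which gives the formula.

For loadings in general position, a nonzero $w$ is orthogonal to at most $k-1$ rows, and this number is attained. The remaining claims follow. ∎

### B.2 Proof of Theorem 1

Mark the second model by tildes. By Lemma S1, $\tilde T=M^\top T+a$. The set
$$\Theta_0=\{t\in\Theta:M^\top t+a\in\tilde\Theta\}$$
is open and convex, and it contains $T(\mathcal X)$. On $\mathcal X\times\Theta_0$ define
$$\Delta(x,t)=G(x,t)-\tilde G(x,M^\top t+a).$$

Let $B$ be a basis matrix of $\mathcal S+\tilde{\mathcal S}$. Its rank is at most $2d<\kappa$, and $\Delta$ depends on $x$ only through $B^\top x$. The two regression functions are continuous and agree almost everywhere. By (3), $\Delta\{x,T(x)\}=0$ for all $x$. Lemma S3 now gives $\Delta\equiv0$.

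By (3) again, the models share $\mu(x\mid x')$. Hence they share $\mu$ and the CCMS. Finally, a vector $v$ is inert exactly when $G(\cdot,t)$ is constant along $v$ for all $t\in\Theta_0$. The same description holds in the second model, so $\mathcal S=\tilde{\mathcal S}$. ∎

### B.3 Proof of Theorem 2

The construction is a bounded, nonlinear version of the example of D'Amour (2019).

Take a minimizer $w$ in Proposition 1. The function
$$w^\top T(x)=\sum_j\lambda_j^\top w\,\tau_j(x_j)/\psi_j$$
is a sum of $\kappa$ nonconstant single-index functions. There is one for each non-normal exposure on which $w$ loads, and at most one for all the normal exposures together. Their directions have disjoint supports, so they are linearly independent.

Since $1\le\kappa\le2d$, we can group the terms as
$$w^\top T=a_1+a_2 .$$
Here $a_1$ is nonconstant, and each $a_i$ depends on $x$ through a subspace $\mathcal S_i$ with $\dim\mathcal S_i\le d$. Moreover $\mathcal S_1\cap\mathcal S_2=\{0\}$.

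Put $\eta=\Gamma^{-1}w$, $\sigma^2=\eta^\top\Gamma\eta$ and $c=e^{-\sigma^2/2}/4$. Define
$$g_1(x,u)=\tfrac12+c\cos a_1(x),\qquad g_2(x,u)=\tfrac12+\tfrac14\cos\{\eta^\top u-a_2(x)\}.$$
In model $i$, let $Y^x=\mathbf 1\{\zeta\le g_i(x,U)\}$ and $Y=Y^X$, where $\zeta$ is uniform on $(0,1)$ and independent of $(X,U)$.

By (2), $\eta^\top U\mid X\sim N\{w^\top T(X),\sigma^2\}$. Hence
$$\mathbb E\{g_2(X,U)\mid X\}=\tfrac12+c\cos\{w^\top T(X)-a_2(X)\}=\tfrac12+c\cos a_1(X).$$
Since $Y$ is binary, the two models give the same law to $(Y,X)$. Their surfaces are
$$\mu_1=\tfrac12+c\cos a_1,\qquad \mu_2=\tfrac12+\tfrac14e^{-|\eta|^2/2}\cos a_2 .$$
The first CCMS is a nonzero subspace of $\mathcal S_1$, and the second is a subspace of $\mathcal S_2$. So the subspaces differ, and therefore so do the surfaces. ∎

For the claim in Section 5, suppose only that $\|w^\top T-a_1-a_2\|_{L^2(\mathbb P)}\le\epsilon$. The two regression functions then lie in $[1/4,3/4]$ and differ by at most $\epsilon/4$ in $L^2$. The Kullback–Leibler divergence between the two samples is at most $n\epsilon^2/3$. By Pinsker's inequality, they cannot be reliably distinguished when $n\epsilon^2$ is small.

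### B.4 Proof of Proposition 2

By (8), $\Omega\wedge b^\wedge$ is the Fourier transform of a continuous, compactly supported function. Hence
$$\Omega\wedge b^\wedge=0\quad\Longleftrightarrow\quad\gamma\wedge J^\wedge\wedge b^\wedge=0\ \text{ on }\{\chi>0\}.\tag{9}$$
In particular, $\Omega\wedge\beta^\wedge=0$.

*Zeros.* Let $b$ be orthonormal with at most $d_0$ columns, and suppose (9) holds. The subspace $\mathcal S+\operatorname{col}b$ has dimension at most $2d_0<\kappa$. By Lemma S2, for a dense set of $x$, the columns of $J(x)$ are linearly independent modulo this subspace. At such points of $\{\chi>0\}$, (9) forces $\gamma(x)\in\operatorname{col}b$. Continuity and Assumption 4(b) give $\mathcal S\subset\operatorname{col}b$. Part (a) now follows by compactness. In dimension $d_0$, the subspace $\mathcal S$ is the only zero.

*Derivative at the zero.* Let $\beta_\perp$ be an orthonormal basis matrix of $\mathcal S^\perp$. Parametrize the subspaces near $\mathcal S$ by
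$$b(E)=\beta+\beta_\perp E,\qquad E\in\mathbb R^{(p-d_0)\times d_0}.$$
Then
$$\Omega\wedge b(E)^\wedge=\mathcal D(E)+O(|E|^2)\tag{10}$$
for a linear map $\mathcal D$. We claim that $\mathcal D$ is injective.

Write $\gamma(x)=\beta\,c(x)$. Since $b(E)c$ lies in $\operatorname{col}b(E)$,
$$\gamma\wedge b(E)^\wedge=-(\beta_\perp Ec)\wedge b(E)^\wedge=-(\beta_\perp Ec)\wedge\beta^\wedge+O(|E|^2).$$
By (8), $\mathcal D(E)=0$ therefore implies
$$(\beta_\perp Ec)\wedge\beta^\wedge\wedge J^\wedge=0\quad\text{on }\{\chi>0\}.$$
Apply Lemma S2 to $\mathcal S+\operatorname{col}(\beta_\perp E)$, which has dimension at most $2d_0$. It shows that $\beta_\perp Ec(x)\in\mathcal S$ on a dense subset of $\{\chi>0\}$. Thus $Ec(x)=0$ on all of $\{\chi>0\}$. These vectors $c(x)$ span $\mathbb R^{d_0}$, so $E=0$.

*Error bound.* We have $|b(E)^\wedge|^2=\det(I+E^\top E)$, and $\|P_{b(E)}-P_\beta\|\asymp|E|$ for small $E$. So (10) and injectivity give
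$$\|\Omega\wedge b^\wedge\|\ge c'\|P_b-P_\beta\|$$
for orthonormal $b$ whose span is near $\mathcal S$. By compactness and uniqueness of the zero, this holds for all orthonormal $p\times d_0$ matrices after decreasing $c'$.

Exterior multiplication by $b^\wedge$ is a contraction when $b$ is orthonormal. Hence
$$\|\Omega\wedge\hat b^\wedge\|\le\|\hat\Omega\wedge\hat b^\wedge\|+\|\hat\Omega-\Omega\|\le\|\hat\Omega\wedge\beta^\wedge\|+\|\hat\Omega-\Omega\|\le2\|\hat\Omega-\Omega\| .$$
This proves (b). ∎

### B.5 Proof of Theorem 3

Rotating the factors multiplies $\hat\Omega$ by $\pm1$ and leaves $\hat Q$ unchanged. We may therefore use the rotation of Lemma S5, so that $\|\hat\Omega-\Omega\|=O_p(n^{-1/2})$.

By Proposition 2(a), $\hat Q(\beta)=O_p(1/n)$. Also, with probability tending to one, $\hat Q\ge c^2/4$ in every dimension below $d_0$. Hence $\mathbb P(\hat d=d_0)\to1$.

By Proposition 2(b), with probability tending to one, $\operatorname{col}\hat\beta=\operatorname{col}b(\hat E)$ with $\hat E=O_p(n^{-1/2})$. Put
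$$Z_n=\sqrt n(\hat\Omega-\Omega)\wedge\beta^\wedge .$$
By (10), uniformly for $E$ in bounded sets, $n$ times the criterion at the subspace $\operatorname{col}b(E/\sqrt n)$ equals
$$\|Z_n+\mathcal D(E)\|^2+o_p(1).$$
This quadratic has a fixed positive definite Hessian, and its minimizer is bounded in probability. Therefore
$$\sqrt n\,\hat E=-(\mathcal D^*\mathcal D)^{-1}\mathcal D^*Z_n+o_p(1),$$
which has a centered Gaussian limit by Lemma S5. The theorem follows from
$$P_{\hat\beta}-P_\beta=\beta_\perp\hat E\beta^\top+\beta\hat E^\top\beta_\perp^\top+O(|\hat E|^2).\qquad∎$$

### B.6 Proof of Theorem 4

Work on the event $\hat d=d_0$, and write $d=d_0$ and $\delta=h^s=(nh^d)^{-1/2}$. Constants $C$ may change from line to line, and $C^N=n^{o(1)}$. Since $N\to\infty$, a quantity that is $O_p(C^N\delta)$ is at most $(2C)^N\delta$ with probability tending to one.

The estimator is invariant under rotations of $\hat\beta$ and of the factors. By Theorem 3 and Lemma S5, we may thus assume
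$$\epsilon_n:=\sup_{x\in\mathcal B}\big\{|(\hat\beta-\beta)^\top(x-x_0)|+|\hat T(x)-T(x)|\big\}=O_p(n^{-1/2}).$$
Since $2s+d\ge3$, we have $\epsilon_n/h=O_p(n^{-1/6})$. Put $V=\beta^\top(X-x_0)/h$. The density of $X$ is bounded on $\mathcal B$, so
$$\mathbb P(X\in\mathcal B,\ |V|\le2)\le Ch^d.\tag{11}$$

*Step 1: polynomial approximation.* Write $G(x,t)=G_\beta(\beta^\top x,t)$ and $z_0=\beta^\top x_0$. By (2), for each multi-index $|\alpha|<s$, the function $\partial_z^\alpha G_\beta(z_0,t)$ is the integral of a bounded function against the $N(\Gamma t,\Gamma)$ density. It is therefore entire in $t$. Since $\Gamma\preceq I_k$, it is bounded by $Ce^{|\operatorname{Im}t|^2/2}$.

Apply Cauchy's estimate on the circle of radius $\sqrt N$ in each complex line spanned by a real unit vector. For real $|t|\le r$ with $1\le r\le\sqrt N/2$, the remainder of the degree-$N$ Taylor polynomial at zero is at most
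$$Ce^{N/2}(r/\sqrt N)^N\le(Cr)^N\delta.\tag{12}$$
Cauchy's estimate on the unit polydisc shows that the Taylor coefficients are bounded.

Let $q^*(v,t)$ be the Taylor polynomial of $G_\beta(z_0+hv,t)$ in $v$, of degree less than $s$, with each coefficient replaced by its degree-$N$ Taylor polynomial in $t$. As a function of $(hv,t)$, it is $C^N$-Lipschitz on bounded sets. The Hölder condition and (12) then give
$$|m(X)-q^*\{\hat V,\hat T(X)\}|\le C^N(\delta+\epsilon_n)\qquad\text{when }X\in\mathcal B,\ |\hat V|\le1.\tag{13}$$

*Step 2: the Gram matrix.* Let $b_N(v,t)$ be the vector of monomials in the regression. Its length is at most $C^N$, and so are its norm and its Lipschitz constant on bounded sets. Define
$$\mathsf M=h^{-d}\,\mathbb E\big[\mathbf 1\{X\in\mathcal B\}\,\omega(V)\,b_Nb_N^\top\{V,T(X)\}\big].$$
Let $\hat{\mathsf M}$ be its empirical version on the third fold, computed with $\hat V$ and $\hat T$.

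By the rank condition at $x_0$ and the inverse function theorem, the law of $(\beta^\top X,T(X))$ on the event $\{X\in\mathcal B\}$ dominates a positive multiple of Lebesgue measure on a fixed box around $(z_0,T(x_0))$.

A polynomial of degree $N$ has coefficients at most $C^N$ times its $L^2$ norm on a fixed box. This follows by expanding it in products of Legendre polynomials. The degree in $v$ is fixed, so
$$\lambda_{\min}(\mathsf M)\ge C^{-N}.$$
Condition on the first two folds. The Lipschitz bound, (11) and Chebyshev's inequality give
$$\|\hat{\mathsf M}-\mathsf M\|=O_p\{C^N(\epsilon_n/h+\delta)\}.$$
This is polynomially small in $n$. Hence $\lambda_{\min}(\hat{\mathsf M})\ge C^{-N}/2$ with probability tending to one.

*Step 3: the coefficients.* The coefficient vector of $\hat q-q^*$ equals $\hat{\mathsf M}^{-1}$ times the third-fold average of
$$h^{-d}\,\mathbf 1\{X_i\in\mathcal B\}\,\omega(\hat V_i)\,b_N\{\hat V_i,\hat T(X_i)\}\,\Big(\{Y_i-m(X_i)\}+\big[m(X_i)-q^*\{\hat V_i,\hat T(X_i)\}\big]\Big).$$
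The part containing $Y_i-m(X_i)$ is conditionally centered, with mean square at most $C^N/(nh^d)=C^N\delta^2$. The other part is $O_p(C^N\delta)$ by (11) and (13).

Together with (12), this shows that with probability tending to one,
$$\sup_{|t|\le r}|\hat q(0,t)-G(x_0,t)|\le(Cr)^N\delta\qquad\text{for all }1\le r\le\sqrt N/2.\tag{14}$$

*Step 4: conclusion.* The function $G(x_0,\cdot)$ is globally Lipschitz, being a Gaussian smoothing of a bounded function. For (6), take a fixed $r>1+\sup_{\mathcal K}|T|$ in (14). Then use Lemma S5(a) and $N\asymp\log n/\log\log n$.

For (7), fix a small $a>0$ and let
$$\mathcal K_n=\{x:\max_j|\tau_j(x_j)|\le a\sqrt N\}.$$
On $\mathcal K_n$, each $F_j$ is at distance at least $n^{-o(1)}$ from $0$ and $1$, because $N=o(\log n)$. It follows that
$$\sup_{\mathcal K_n}|\hat T-T|=O_p(n^{-1/2+o(1)}),$$
and that $|\hat T|\le Ca\sqrt N$ on $\mathcal K_n$ with probability tending to one.

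By minimality of $N$, we have $\delta\le C^NN^{-N/2}$. So (14) with $r=Ca\sqrt N$ is at most $(Ca)^N$, which is at most $e^{-N}$ for small $a$. Truncation does not increase this error once $\log n\ge\|g\|_\infty$.

Each $\tau_j(X_j)$ is standard normal. The fraction of sample points outside $\mathcal K_n$ is therefore $O_p(e^{-a^2N/2})$, and each such point has error at most $2\log n$. Finally, the sample mean of $G\{x_0,T(X_i)\}$ equals $\mu(x_0)+O_p(n^{-1/2})$.

Since $\log n=e^{o(N)}$, the total error is at most $e^{-c'N}$ for some $c'>0$, with probability tending to one. This is (7). ∎
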